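\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.50cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\tg}{{\tilde g}}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\eu}{g_{\mathrm{eu}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}\,}

\title[The density property in higher order Sobolev spaces]{Instability and sharp curvature conditions for the density property in higher order Sobolev spaces}
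\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when compactly supported functions are dense in the Sobolev space $W^{k,p}$, $k\ge2$, of a complete Riemannian manifold. We first show that this property is nowhere stable. On a non-compact manifold of dimension at least three, every complete metric has perturbations, arbitrarily small in the strong $C^{k-2}$ topology, for which density fails for all $p\in[1,\infty)$. The only exception is $W^{2,1}$ in dimension three, and $C^{k-2}$ cannot be replaced by $C^{k-1}$. In particular, density fails on some asymptotically flat manifolds with bounded curvature and positive injectivity radius.
We then determine, for $k\geq3$ and every $p$, the exact curvature growth which guarantees density: the bounds $|\Sect|\lesssim\lambda(r)^2$ and $|\nabla^{k-3}\Ric|\lesssim\lambda(r)^{k-1}$ suffice if and only if $\int^\infty\lambda^{1-k}=\infty$. Each of the two bounds is sharp on its own, and so is the number of derivatives.
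The main tool is a construction of oscillating metrics which add a prescribed weighted first order term to the Sobolev norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Instability of the density property}
Consider a complete, connected Riemannian manifold $(M^m,g)$, and write $r$ for the distance from a point $o\in M$. For $k\in\mathbb N$ and $p\in[1,\infty)$, the space $W^{k,p}(M)$ consists of the functions $v$ with finite norm
\[
\|v\|_{W^{k,p}}\doteq\sum_{j=0}^k\|\nabla^jv\|_{L^p}.
\]
Smooth functions are always dense in it, \cite{GGP}. The closure of $C_c^\infty(M)$ is denoted by $W_0^{k,p}(M)$. Inequalities proved for test functions extend a priori only to this smaller space, and this leads to the following question; see \cite[pp.~48--49]{Hebey} and \cite{IRV2,HMRV}.

\begin{problem}\label{pb}
Which geometric assumptions on a complete manifold guarantee that $W_0^{k,p}(M)=W^{k,p}(M)$?
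\end{problem}

T. Aubin showed that no assumption is needed when $k\leq1$, \cite{Aubin}. For $k\ge2$, E. Hebey obtained density when the injectivity radius is positive and $\Ric$ is bounded together with its first $k-2$ derivatives, \cite{Hebey}. The order $k=2$ has since been studied under various weaker assumptions; see for instance \cite{Bandara,GP,IRV1,MV} and the recent Calder\'on--Zygmund inequality in \cite{HZ}. For higher orders, the best results we know of are due to D. Impera, M. Rimoldi and G. Veronelli, and to S. Honda, L. Mari, M. Rimoldi and G. Veronelli.

\begin{proposition}[\cite{IRV2,HMRV}]\label{known}
Let $k\ge3$ and let $\lambda(t)^{k-1}=t\,\ln t\,\ln\ln t\cdots$ for large $t$, with finitely many factors. Then $W_0^{k,p}(M)=W^{k,p}(M)$
\begin{itemize}
\item[(1)] for all $p\in[1,\infty)$, if $|\nabla^j\Ric|\lesssim\lambda(r)^{2+j}$ for $0\le j\le k-2$, and either $\inj\gtrsim\lambda(r)^{-1}$ or $|\Sect|\lesssim\lambda(r)^2$;
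\item[(2)] for $p\in[1,2]$, if $|\nabla^j\Riem|\lesssim\lambda(r)^{2+j}$ for $0\le j\le k-3$.
\end{itemize}
\end{proposition}

Some assumption is necessary. G. Veronelli found a complete manifold on which density fails for $k\ge2$ and $p\geq2$, \cite{Veronelli}, and examples with $\Sect\ge-1$ and $p>2$ were built in \cite{HMRV}, using ideas from \cite{DN}. These manifolds have unbounded curvature and ends of finite volume, and the function which cannot be approximated is a non-zero constant on such an end. One could therefore hope that density holds on all manifolds which are well behaved at infinity. Our first main result shows that, on the contrary, there are counterexamples next to every metric.

\begin{theorem}\label{th_inst}
Let $(M^m,g)$ be any complete non-compact Riemannian manifold with $m\ge3$. Let $k\geq2$ and let $\varepsilon:M\to(0,1/2]$ be continuous. Then there is a smooth complete metric $\tg$ with
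\begin{equation}\label{close}
|\nabla^j(\tg-g)|\le\varepsilon\quad\text{on }M,\qquad0\le j\le k-2,
\end{equation}
such that $W_0^{l,p}(M,\tg)$ has infinite codimension in $W^{l,p}(M,\tg)$ for all $l\geq k$ and all $p\in[1,\infty)$ with $(m,l,p)\neq(3,2,1)$.
\end{theorem}

A few comments are in order.
\begin{itemize}
\item The order $k-2$ is optimal. If \eqref{close} holds also for $j=k-1$, then $g$ and $\tg$ have equivalent $W^{k,p}$ norms.
\item For the same reason, the spaces of order less than $k$ are unchanged. Starting from $\R^m$, we obtain a manifold on which density holds below any given order $k\ge3$ and fails from that order on.
\item The exception is genuine. Every metric on $\R^3$ which is uniformly equivalent to the Euclidean one satisfies $W_0^{2,1}=W^{2,1}$; see Appendix \ref{appB}.
\end{itemize}

The proof rests on the following result, which has independent interest. Given a field of planes $\D$, we write $\nabla^\D v$ for the orthogonal projection of $\nabla v$ onto $\D$.

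\begin{theorem}\label{th_real}
Let $(M^m,g)$ be complete, let $m\geq2$ and $k\geq2$, and let $\varepsilon:M\to(0,1/2]$ be continuous. Let $\D$ be a smooth field of $2$-planes on an open set $U\subset M$, and let $w:M\to[0,\infty)$ be continuous with $\supp w\subset U$. Then there is a smooth metric $\tg$ which satisfies \eqref{close},
\[
\supp(\tg-g)\subset U,\qquad|\nabla^{k-1}(\tg-g)|\le C_0w,
\]
and such that, for all $p\in[1,\infty)$ and all $v\in C^\infty(U)$,
\begin{equation}\label{equiv}
C^{-1}\|v\|_{W^{k,p}(U,\tg)}\le\|v\|_{W^{k,p}(U,g)}+\|w\nabla^\D v\|_{L^p(U,g)}\le C\|v\|_{W^{k,p}(U,\tg)}.
\end{equation}
Here $C_0=C_0(m,k)$ and $C=C(m,k,p)$.
\end{theorem}

The idea that oscillations of the metric create a large first order weight comes from \cite{Veronelli}, where it is applied to the radial part of the Hessian on a warped product. In Theorem \ref{th_real} the background, the order and the weight are arbitrary. More importantly, the directions orthogonal to $\D$ are not penalized.

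To see how this is used, take $\R^3$ with coordinates $(s,y,t)$, and a function $u$ which equals $e^{-s}t$ near the positive $s$-axis. Let $\D$ be tangent to the level sets of $u$. Then $u$ remains a Sobolev function however large $w$ is, while a very large $w$ forces any approximation of $u$ to be almost of the form $F(u)$ near the axis. If $F(u)$ has compact support, then $F'(0)=0$, whereas $u$ itself corresponds to $F'(0)=1$. The proof turns the slope $F'(0)$ into a bounded linear functional.

\subsection{Sharp curvature conditions}
Theorem \ref{th_inst} shows that bounds on $k-4$ derivatives of the curvature, even together with a positive injectivity radius, do not imply density in $W^{k,p}$. Our second main result is that $k-3$ derivatives suffice for every $p$, and it identifies the admissible growth exactly. By a \emph{growth function} we mean any non-decreasing $\lambda:[0,\infty)\to[1,\infty)$.

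\begin{theorem}\label{th_sharp}
Fix $m\geq2$, $k\geq3$, $p\in[1,\infty)$ and a growth function $\lambda$. The following are equivalent.
\begin{itemize}
\item[(i)] $\int_0^\infty\lambda(t)^{1-k}\,dt=\infty$.
\item[(ii)] $W_0^{k,p}(M)=W^{k,p}(M)$ on every complete $m$-dimensional manifold which satisfies
\[
|\nabla^{k-3}\Ric|\lesssim\lambda(r)^{k-1}
\]
and at least one of the conditions
\begin{itemize}
\item[(a)] $|\Ric|\lesssim\lambda(r)^2$ and $\inj\gtrsim\lambda(r)^{-1}$;
\item[(b)] $|\Sect|\lesssim\lambda(r)^2$.
\end{itemize}
\end{itemize}
\end{theorem}

The implication (i)$\Rightarrow$(ii) contains both parts of Proposition \ref{known}. Condition (i) already appears in \cite{IRV2} as a sufficient condition, for $\lambda$ subject to several regularity assumptions, and with one more derivative of $\Ric$ when $p\ne2$. The converse implication holds in the following stronger form, which exhibits two independent obstructions.

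\begin{theorem}\label{th_two}
Let $m\geq3$ and $k\ge3$, and let $\lambda$ be a growth function with $\int_0^\infty\lambda^{1-k}<\infty$.
\begin{itemize}
\item[(1)] Let $(M^m,g)$ be any non-compact manifold of bounded geometry, let $p\in[1,\infty)$, and let $\varepsilon:M\to(0,1/2]$ be continuous. Then there is a metric $\tg$ satisfying \eqref{close} and
\[
|\nabla^{k-1}(\tg-g)|\le\lambda(r)^{k-1}
\]
such that $W_0^{k,p}(M,\tg)\neq W^{k,p}(M,\tg)$. Moreover $|\tn^{k-3}\Riem_\tg|\lesssim\lambda(r_\tg)^{k-1}$. If $k\geq4$, then $\tg$ has positive injectivity radius and $\tn^j\Riem_\tg$ is bounded for $j\le k-4$.
\item[(2)] There is a complete $m$-dimensional manifold with
\[
|\nabla^j\Riem|\lesssim\lambda(r)^{2+j}\ \text{ for every }j\geq0,\qquad\lim_{r\to\infty}|\nabla^j\Riem|=0\ \text{ for }1\le j\le k-3,
\]
on which $W_0^{k,p}\ne W^{k,p}$ for all $p\in[1,\infty)$.
\end{itemize}
\end{theorem}

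It was conjectured in \cite[Section 1]{HMRV} that the rates in Proposition \ref{known}(2) are sharp up to lower order terms. Theorem \ref{th_two} proves this, with no loss. For power growth, the answer to Problem \ref{pb} reads as follows.

\begin{corollary}\label{cor_power}
Let $m\geq3$, $k\geq4$, $p\in[1,\infty)$ and $\alpha,\beta\geq0$. The bounds
\[
|\Sect|\lesssim(1+r)^\alpha,\qquad|\nabla^{k-3}\Ric|\lesssim(1+r)^\beta
\]
imply $W_0^{k,p}=W^{k,p}$ on complete $m$-dimensional manifolds if and only if $\alpha\le\frac2{k-1}$ and $\beta\le1$.
\end{corollary}

We do not claim Theorems \ref{th_inst} and \ref{th_two} for surfaces. However, Proposition \ref{cusp} below shows that completeness alone is insufficient for every $m\geq2$, $k\geq2$ and $p\geq1$.

\subsection{Other applications}
By choosing the background metric in Theorem \ref{th_inst}, we obtain counterexamples in several familiar classes.

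\begin{corollary}\label{cor_classes}
Let $m\geq3$. In each of the following classes there is a complete metric on $\R^m$, with bounded curvature and positive injectivity radius, such that $W_0^{l,p}\neq W^{l,p}$ for all $l\geq4$ and $p\in[1,\infty)$:
\begin{itemize}
\item metrics which converge exponentially in $C^2$ to the Euclidean one at infinity;
\item metrics with $-1-\delta\le\Sect\le-1+\delta$, for any given $\delta>0$;
\item metrics with $\Sect>0$.
\end{itemize}
\end{corollary}

P. Chernoff proved that all powers of the Laplacian of a complete manifold are essentially self-adjoint, \cite{Chernoff}. The operator $(\nabla^k)^*\nabla^k$ has the same principal symbol as $(-\Delta)^k$, but it behaves very differently.

\begin{corollary}\label{cor_esa}
For the metric $\tg$ of Theorem \ref{th_inst} and every $l\geq k$, the operator $(\tn^l)^*\tn^l$ is not essentially self-adjoint on $C_c^\infty(M)$.
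\end{corollary}

\subsection{Structure of the paper}
Section \ref{sec_not} fixes the notation. Theorem \ref{th_real} is proved in Section \ref{sec_real}, and Theorem \ref{th_inst} in Section \ref{sec_inst}. In Section \ref{sec_dens} we construct exhaustion functions and prove the implication (i)$\Rightarrow$(ii) of Theorem \ref{th_sharp}. The converse and Theorem \ref{th_two} are proved in Section \ref{sec_sharp}, and the corollaries in Section \ref{sec_app}. Appendix \ref{appA} provides the harmonic charts used in Section \ref{sec_dens}, and Appendix \ref{appB} treats the exceptional case of Theorem \ref{th_inst}.

\section{Some notational conventions}\label{sec_not}

We write $f_1\lesssim f_2$ if $f_1\le Cf_2$ for some constant $C$, whose value may vary from one formula to the next. Geodesic balls are denoted by $B_R(x)$, Euclidean balls centred at the origin by $\B_R$, the Euclidean metric by $\eu$ and the Euclidean gradient by $D$. A complete manifold has \emph{bounded geometry} if its injectivity radius is positive and each $\nabla^j\Riem$, $j\geq0$, is bounded. Unless otherwise indicated, norms and derivatives refer to $g$. For a second metric $\tg$, with connection $\tn$, we set
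\[
|v|_k\doteq\sum_{j=0}^k|\nabla^jv|,\qquad|v|_{k,\tg}\doteq\sum_{j=0}^k|\tn^jv|_\tg.
\]

Let $\tg=g+h$ with $|h|\le1/2$. The two metrics then have uniformly comparable tensor norms, distances and volume forms. In particular $\tg$ is complete if $g$ is. The tensor $A\doteq\tn-\nabla$ is given by
\begin{equation}\label{A}
A_{ab}^c=\tfrac12\tg^{cd}(\nabla_ah_{bd}+\nabla_bh_{ad}-\nabla_dh_{ab}).
\end{equation}
Placing each new derivative in the first slot, one finds by induction that
\begin{equation}\label{change}
\tn^jv=\nabla^jv-dv(\nabla^{j-2}A)+\mathcal R_j,\qquad j\geq2.
\end{equation}
Here $\mathcal R_2=0$, and $\mathcal R_j$ is a sum of contractions of one factor $\nabla^lv$, $1\le l\le j-1$, with one or more factors $\nabla^iA$, $i\le j-3$. Consequently, if $\nabla^jh$ is bounded for $j\le k-1$, the two $W^{k,p}$ norms are equivalent.

The curvature tensors of $g$ and $\tg$ differ by terms linear in $\nabla A$ and terms quadratic in $A$. Hence, if $k\geq3$, all $\nabla^j\Riem$ are bounded and \eqref{close} holds, then
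\begin{equation}\label{curv}
|\tn^j\Riem_\tg|\lesssim1\ \text{ for }j\le k-4,\qquad|\tn^{k-3}\Riem_\tg|\lesssim1+|\nabla^{k-1}h|.
\end{equation}

We will also use a theorem of J. Cheeger, M. Gromov and M. Taylor, \cite[Section 4]{CGT}: on a geodesic ball with compact closure, a bound on $|\Sect|$ and a lower bound on the volume give a lower bound on the injectivity radius at the centre.

\section{Oscillating metrics and weighted Sobolev norms}\label{sec_real}

In this section we prove Theorem \ref{th_real}.

\subsection{A family of small balls}
The set $Z\doteq\{w\geq1\}$ is closed in $M$ and contained in $U$. For each $x\in Z$, fix normal coordinates $z$ centred at $x$ such that $\p_1,\p_2$ span $\D_x$. There is a $\frac1{100}$-Lipschitz function $\delta:M\to(0,1]$ with the following properties. For every $x\in Z$ we have $\delta(x)w(x)^2\le1$, the ball $B_{10\delta(x)}(x)$ is a normal ball with closure in $U$, and on this ball
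\begin{gather}
\tfrac12\eu\le g\le2\eu,\qquad|\Gamma_{ab}^c|\le1,\qquad\tfrac12w(x)\le w\le2w(x),\label{ball1}\\
\Big|\,w\,|V^\D|-w(x)\sqrt{(V^1)^2+(V^2)^2}\,\Big|\le|V|\quad\text{for every tangent vector }V=V^a\p_a.\label{ball2}
\end{gather}
Indeed, the left-hand side of \eqref{ball2} vanishes at $x$. By continuity, all the conditions hold as soon as $\delta(x)\le\delta_0(x)$, where $\delta_0:M\to(0,1]$ is locally bounded away from zero. We then take $\delta(x)\doteq\inf_{x'}\{\delta_0(x')+d(x,x')/100\}$.

Choose a maximal family of disjoint balls $B_i=B_{\delta_i}(x_i)$ with $x_i\in Z$ and $\delta_i=\delta(x_i)$, and set $w_i\doteq w(x_i)\ge1$. By maximality and the Lipschitz bound, the concentric balls $4B_i$ cover $Z$. If $4B_j$ meets $4B_i$, then $\delta_j$ is comparable to $\delta_i$ and $B_j\subset10B_i$. A volume count based on \eqref{ball1} shows that the family $\{4B_i\}$ has multiplicity at most $C(m)$. It is also locally finite.

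\subsection{The perturbation}
Let $\theta$ be the translate of the sine function with $\theta^{(k-1)}=\sin$. Fix $i$, and let $\eta\in C_c^\infty(B_i)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $\frac12B_i$. For a large number $\omega=\omega_i$, define on $B_i$
\[
h\doteq w_i\,\omega^{1-k}\,\eta(z)\,\theta(\omega z_1)\,dz_2\otimes dz_2.
\]
Set $h=0$ outside $\bigcup_iB_i$, and $\tg\doteq g+h$. As the balls are disjoint, the frequencies $\omega_i$ can be chosen independently. Below, the constants in $O(\omega^{-1})$ may depend on $i$, but not on $\omega$ or $v$. The constants $C$ depend only on $m$, $k$ and, in the last step, $p$.

On $B_i$ we have $\nabla^jh=O(\omega^{-1})$ for $j\le k-2$, and
\[
\nabla^{k-1}h=w_i\,\eta\sin(\omega z_1)\,dz_1^{\otimes(k-1)}\otimes dz_2\otimes dz_2+O(\omega^{-1}).
\]
For large $\omega$ this gives \eqref{close} and $|\nabla^{k-1}h|\le C_0w$. Now let $v\in C^\infty(U)$ and write $\nabla v=V^a\p_a$. By \eqref{A} and \eqref{change}, we have $\tn^jv=\nabla^jv+O(\omega^{-1})|v|_{k-1}$ for $j\le k-1$, while
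\begin{equation}\label{top}
\begin{split}
\tn^kv-\nabla^kv={}&\frac{w_i}2\,\eta\sin(\omega z_1)\,dz_1^{\otimes(k-2)}\otimes\big[V^1dz_2\otimes dz_2-V^2(dz_1\otimes dz_2+dz_2\otimes dz_1)\big]\\
&+O(\omega^{-1})|v|_{k-1}.
\end{split}
\end{equation}
Thus, if all the $\omega_i$ are large, $|v|_{k-1}$ and $|v|_{k-1,\tg}$ are uniformly comparable, and \eqref{ball2} gives on $U$
\begin{equation}\label{point}
|v|_{k,\tg}\le C\big(|v|_k+w|\nabla^\D v|\big),\qquad|v|_k\le C\big(|v|_{k,\tg}+w|\nabla^\D v|\big)\le C(1+w)|v|_{k,\tg}.
\end{equation}
The next lemma says that $\nabla^kv$ cannot cancel the oscillating term in \eqref{top}.

\begin{lemma}\label{lem_mean}
If $\omega_i$ is large enough, then for all $v\in C^\infty(U)$ and $a=1,2$,
\[
w_i\Big|\int_{B_i}\eta^2V^a\,dz\Big|\le C\int_{B_i}|v|_{k,\tg}\,dz.
\]
\end{lemma}

\begin{proof}
Let $P$ be a linear differential operator of order at most $k-1$, whose coefficients lie in $C_c^\infty(B_i)$ and do not depend on $\omega$. One integration by parts in $z_1$ shows that
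\begin{equation}\label{osc}
\Big|\int\sin(\omega z_1)\,Pv\,dz\Big|+\Big|\int\cos(2\omega z_1)\,Pv\,dz\Big|=O(\omega^{-1})\int_{B_i}|v|_k\,dz.
\end{equation}
Consider the $k$-tuples of indices $I_1=(1,\dots,1,2,2)$ and $I_2=(1,\dots,1,1,2)$. The $I_a$-component of the main term in \eqref{top} is $\pm\frac{w_i}2\eta\sin(\omega z_1)V^a$. Multiply the $I_a$-component of \eqref{top} by $\eta\sin(\omega z_1)$ and integrate.

The only term of order $k$ in $(\nabla^kv)_{I_a}$ contains a derivative $\p_2$. Since $\sin(\omega z_1)$ does not depend on $z_2$, this derivative can be moved onto $\eta$. Therefore $\int\eta\sin(\omega z_1)(\nabla^kv)_{I_a}\,dz$ is of the form \eqref{osc}. So is $\int\cos(2\omega z_1)\eta^2V^a\,dz$, because $k\geq2$. Writing $2\sin^2(\omega z_1)=1-\cos(2\omega z_1)$, we obtain
\[
\frac{w_i}4\Big|\int\eta^2V^a\,dz\Big|\le\int_{B_i}|(\tn^kv)_{I_a}|\,dz+O(\omega^{-1})\int_{B_i}|v|_k\,dz.
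\]
By \eqref{point}, $|v|_k\le Cw_i|v|_{k,\tg}$ on $B_i$, uniformly for large $\omega$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th_real}}
Fix the $\omega_i$ as above. In view of \eqref{point}, it remains to prove that
\begin{equation}\label{goal}
\|w\nabla^\D v\|_{L^p(U)}\le C\|v\|_{W^{k,p}(U,\tg)}.
\end{equation}
By \eqref{ball1} and \eqref{point}, on $4B_i$ we have $|DV^a|\le C|v|_2\le Cw_i|v|_{k,\tg}$. Also $\int\eta^2\,dz\geq C^{-1}\delta_i^m$. The Euclidean Poincar\'e inequality, Lemma \ref{lem_mean} and H\"older's inequality give, for $a=1,2$,
\begin{align*}
w_i\|V^a\|_{L^p(4B_i)}&\le Cw_i\delta_i\|DV^a\|_{L^p(4B_i)}+Cw_i\delta_i^{\frac mp-m}\Big|\int\eta^2V^a\,dz\Big|\\
&\le C(w_i^2\delta_i+1)\big\||v|_{k,\tg}\big\|_{L^p(4B_i)}.
\end{align*}
Since $w_i^2\delta_i\le1$, \eqref{ball2} yields $\|w\nabla^\D v\|_{L^p(4B_i)}\le C\||v|_{k,\tg}\|_{L^p(4B_i)}$. Summing the $p$-th powers controls the integral over $Z$. Outside $Z$ we have $w|\nabla^\D v|\le|\nabla v|$. This proves \eqref{goal}.\qed

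\section{Counterexamples near every metric}\label{sec_inst}

\subsection{Tubes and the slope at infinity}\label{sub_tube}
Let $m\geq3$. A \emph{tube} is a proper smooth embedding of $[0,\infty)\times[-5,5]^{m-1}$ into $M$. Tubes exist: take a thin tubular neighbourhood of a geodesic ray. We denote by $U$ the interior of the image, and by $(s,y,t)$ the coordinates, with $y\in\R^{m-2}$ and $t\in\R$. Set $Q\doteq[-2,2]^{m-1}$.

Fix two cut-off functions with values in $[0,1]$ and bounded derivatives. The function $\zeta$ is supported in $[1,\infty)\times[-4,4]^{m-1}$ and equals $1$ on $[2,\infty)\times[-3,3]^{m-1}$. The function $\zeta_0$ is supported in $[3,\infty)\times[-\frac52,\frac52]^{m-1}$ and equals $1$ on $[4,\infty)\times Q$.

Let $a=a(s,y_1)$ and $\sigma=\sigma(s)$ be smooth, with $0<\sigma\le a$, and put $\tau\doteq\sigma/a$. Define
\[
u\doteq\zeta\,a\,t,\qquad X\doteq\p_s-t\,\frac{\p_sa}a\,\p_t,\qquad Y\doteq\p_{y_1}-t\,\frac{\p_{y_1}a}a\,\p_t,\qquad\D\doteq\mathrm{span}\{X,Y\}.
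\]
Then $\nabla^\D u=0$ on $\supp\zeta_0$. For $\phi\in C_c^\infty(-1,1)$, $\gamma\in C_c^\infty((-2,2)^{m-2})$ and a function $f$ on $U$, consider the function of $s\ge4$ given by
\[
\langle f;\phi,\gamma\rangle\doteq\iint f\big(s,y,\tau(s,y)\xi\big)\,\phi(\xi)\gamma(y)\,d\xi\,dy.
\]
Fix an odd $\psi\in C_c^\infty(-1,1)$ with $\int\xi\psi=1$, and $\beta\in C_c^\infty((-1,0)^{m-2})$ with $\int\beta=1$. The \emph{slope} of $v\in C^\infty(U)$ is
\[
S_v\doteq\sigma^{-1}\langle v;\psi,\beta\rangle.
\]
Note that $S_u\equiv1$.

\begin{lemma}\label{lem_slope}
Let $\kappa\doteq-(\xi\psi)'-\psi$. Then
\begin{equation}\label{Sprime}
S_v'=\frac1\sigma\langle Xv;\psi,\beta\rangle+\frac{\sigma'}{\sigma^2}\langle v;\kappa,\beta\rangle,\qquad\langle v;\kappa,\p_{y_1}\gamma\rangle=-\langle Yv;\kappa,\gamma\rangle.
\end{equation}
Moreover, for $n\in\{2,3\}$ and $p\in[1,\infty)$, with suprema taken over $y\in\supp\gamma$,
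\begin{align}
|\langle f;\phi,\gamma\rangle|&\le C\sup\tau^{-1}\,\|f(s,\cdot)\|_{L^1(Q)},\label{est1}\\
|\langle v;\kappa,\gamma\rangle|&\le C\sup\tau^{n-\frac1p}\,\|\p_t^nv(s,\cdot)\|_{L^p(Q)}.\label{est2}
\end{align}
\end{lemma}

\begin{proof}
The function $\bar v(s,y,\xi)\doteq v(s,y,\tau\xi)$ satisfies $\p_s\bar v=Xv+\frac{\sigma'}\sigma\xi\p_\xi\bar v$ and $\p_{y_1}\bar v=Yv$. Integrating by parts gives \eqref{Sprime}. Estimate \eqref{est1} is the change of variable $t=\tau\xi$.

The function $\kappa$ is odd and $\int\xi\kappa=\int\xi\psi-\int\xi\psi=0$. It is thus orthogonal to $1$, $\xi$ and $\xi^2$, and so it is the $n$-th derivative of a function in $C_c^\infty(-1,1)$. Hence
\[
\Big|\int\bar v\,\kappa\,d\xi\Big|\le C\tau^{n-1}\int_{-\tau}^\tau|\p_t^nv|\,dt,
\]
and \eqref{est2} follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem_crit}
Let $l\geq2$, and let $w=w_0(s)\zeta_0$ with $w_0\geq0$ continuous. Suppose that $u\in W^{l,p}(M,g)$ and that
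\begin{equation}\label{crit}
\int_4^\infty|S_v'|\,ds\le C\big(\|v\|_{W^{l,p}(U,g)}+\|w\nabla^\D v\|_{L^p(U,g)}\big)\qquad\text{for all }v\in C^\infty(U).
\end{equation}
Let $\tg$ be a metric on $M$ which agrees on $U$ with the one given by Theorem \ref{th_real} at order $l$. Then $u\in W^{l,p}(M,\tg)$, and $S_\infty(v)\doteq\lim_{s\to\infty}S_v(s)$ extends to a bounded linear functional on $W^{l,p}(M,\tg)$. This functional vanishes on $W_0^{l,p}(M,\tg)$, and $S_\infty(u)=1$.
\end{lemma}

\begin{proof}
Since $w\nabla^\D u=0$, the first claim follows from \eqref{equiv}. For smooth $v\in W^{l,p}(M,\tg)$, \eqref{crit} and \eqref{equiv} show that the limit exists and that
\[
|S_\infty(v)|\le\int_4^5|S_v|\,ds+\int_4^\infty|S_v'|\,ds\le C\|v\|_{W^{l,p}(M,\tg)}.
\]
If $v$ has compact support, then $S_v(s)=0$ for large $s$, because the tube is properly embedded.
\end{proof}

\subsection{Proof of Theorem \ref{th_inst}}
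Fix a tube and an order $l\ge2$. There is a continuous function $G=G(s)\geq1$ such that on $U$
\[
G^{-1}\le\frac{d\vol_g}{ds\,dy\,dt}\le G,\qquad G^{-1}|v|_l\le\sum_{|\alpha|\le l}|\p^\alpha v|\le G|v|_l.
\]
By H\"older's inequality, for every $p\in[1,\infty)$ and every function $f$,
\begin{equation}\label{holder}
\int_4^\infty G^{-1}e^{-s}\|f(s,\cdot)\|_{L^p(Q)}\,ds\le C\|f\|_{L^p(U,g)}.
\end{equation}
Any positive continuous function on $[0,\infty)$ dominates some positive smooth function together with its first $l$ derivatives: it suffices to add up translates of a bump function with small coefficients. We may therefore choose smooth $a=a(s)$ and $b=b(s)$ with
\[
0<b\le a\le1,\qquad|a^{(j)}|\le G^{-2}e^{-s}\ \ (0\le j\le l),\qquad|b'|\le a^3G^{-2}e^{-s}.
\]

\textbf{1st step.} \textit{One tube, $(l,p)\neq(2,1)$.}
Set $\sigma\doteq e^{-1/b}\le b\le a$. We have $|u|_l\le CG^{-1}e^{-s}$, so $u\in W^{l,p}(M,g)$ for every $p$. By \eqref{est1}, the first term of $S_v'$ in \eqref{Sprime} is bounded by $G_1(s)\|\nabla^\D v(s,\cdot)\|_{L^1(Q)}$, for some continuous $G_1$ independent of $v$ and $p$. Take $w_0\doteq G_1Ge^s$. By \eqref{holder}, the integral of this term is at most $C\|w\nabla^\D v\|_{L^p}$.

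For the second term, let $n\doteq\min\{l,3\}$ and $\nu\doteq n-1/p$. Since $(l,p)\neq(2,1)$, we have $1<\nu<3$, and therefore
\[
\frac{|\sigma'|}{\sigma^2}\,\tau^\nu=\frac{|b'|}{a^\nu}\,\frac{e^{-(\nu-1)/b}}{b^2}\le C_\nu\,G^{-2}e^{-s}.
\]
By \eqref{est2} and \eqref{holder}, the integral of the second term is at most $C\|v\|_{W^{l,p}(U,g)}$. Thus Lemma \ref{lem_crit} applies, with $u$, $\D$ and $w$ independent of $p$.

\textbf{2nd step.} \textit{One tube, $(l,p)=(2,1)$ and $m\geq4$.}
Here a simpler choice works. Write $z=(y,t)$, let $\beta_0$ be a smooth function of integral $1$ supported in $Q$, and replace the previous definitions by
\[
u\doteq\zeta(s,z/a),\qquad S_v\doteq\int v(s,a\xi)\beta_0(\xi)\,d\xi,\qquad X\doteq\p_s+\frac{a'}a\,z\cdot\p_z,\qquad\D\doteq\mathrm{span}\{X,\p_t\}.
\]
The partial derivatives of $u$ of order at most two are $O(a^{-2})$, and they are supported where $|z|\le Ca$. Since $m\ge4$, this gives $\|u\|_{W^{2,1}}\le C\int G^2a^{m-3}\,ds<\infty$. Next, $S_u\equiv1$ and
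\[
|S_v'|=\Big|\int(Xv)(s,a\xi)\beta_0(\xi)\,d\xi\Big|\le G_1(s)\|\nabla^\D v(s,\cdot)\|_{L^1(aQ)}
\]
for some continuous $G_1$. Hence \eqref{crit} holds with $w\doteq G_1Ge^s\zeta_0(s,z/a)$, and $w\nabla u=0$. The proof of Lemma \ref{lem_crit} applies without change.

\textbf{3rd step.} \textit{Infinitely many tubes.}
Inside one tube, the sets $\{s\geq j,\ 2^{-2j-1}\le t\le2^{-2j}\}$, $j\ge0$, form after affine reparametrization a locally finite family of disjoint tubes. For each $l\geq k$, carry out the first step in infinitely many of them. If $k=2$ and $m\geq4$, reserve also infinitely many for the second step.

Let $\tg$ be $g$ plus the sum of the corresponding perturbations given by Theorem \ref{th_real}. Their supports are disjoint and locally finite, and $l\geq k$. So $\tg$ is smooth and satisfies \eqref{close}. For each admissible $(l,p)$ we have obtained infinitely many functions $u_j\in W^{l,p}(M,\tg)$ and bounded functionals $S_\infty^j$. The latter vanish on $W_0^{l,p}(M,\tg)$ and satisfy $S_\infty^i(u_j)=\delta_{ij}$. Hence the codimension is infinite.\qed

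\section{Exhaustion functions and the density property}\label{sec_dens}

In this section we prove the implication (i)$\Rightarrow$(ii) of Theorem \ref{th_sharp}. As in \cite{IRV2}, the cut-offs come from an exhaustion function $H$. We save one derivative of the curvature by asking only that $|\nabla^kH|$ be a multiplier from $W^{1,p}$ to $L^p$. Throughout, $M$ satisfies the bounds in (ii), and $q>\max\{m,p\}$ is fixed.

\subsection{On the assumptions}
The function $\varrho(t)\doteq\inf_{t'\geq0}\{\lambda(t')^{-1}+|t-t'|\}$ is $1$-Lipschitz and satisfies
\[
\lambda(t+1)^{-1}\le\varrho(t)\le\lambda(t)^{-1}.
\]
In particular, (i) gives $\int_0^\infty\varrho^{k-1}=\infty$. The following consequence of harmonic radius estimates is proved in Appendix \ref{appA}. The maps $F$ need not be injective; compare the weak charts of \cite{PWY}.

\begin{lemma}\label{lem_chart}
There are constants $c\in(0,\frac1{100}]$ and $C$ such that the following holds with $\rho\doteq c\,\varrho(r)$. For every $x\in M$ there is a local diffeomorphism $F:\B_1\to M$ with $F(0)=x$, for which $\hat g\doteq\rho(x)^{-2}F^*g$ satisfies
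\[
\tfrac14\eu\le\hat g\le4\eu,\qquad\|\hat g\|_{W^{k-1,q}(\B_1)}\le C.
\]
\end{lemma}

\subsection{Bump functions}
We transfer a Euclidean bump function to $M$ by summing over the fibres of $F$, in the spirit of \cite{CGT,CG}. Set $\epsilon\doteq1/100$.

\begin{lemma}\label{lem_bump}
For every $x\in M$ there is $0\le\varphi_x\in C_c^\infty(B_{\rho(x)}(x))$ such that $\varphi_x\geq C^{-1}$ on $B_{\epsilon\rho(x)}(x)$ and
\[
\rho(x)^j|\nabla^j\varphi_x|\le C\ \ (0\le j\le k-1),\qquad\rho(x)^k\|f\nabla^k\varphi_x\|_{L^p}\le C\|f\|_{W^{1,p}(B_{\rho(x)}(x))}
\]
for all smooth $f$. The constant $C$ does not depend on $x$.
\end{lemma}

\begin{proof}
Since $\rho\le1$, it suffices to prove the estimates after rescaling $g$ so that $\rho(x)=1$. For $R<1$, let $n_R(y)$ be the number of points of $F^{-1}(y)$ in $\overline\B_R$. This function vanishes outside $\overline B_{2R}(x)$, and $\int_Mn_R=\vol_{\hat g}(\B_R)$.

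A curve of length $\ell$ issuing from $F(z)$ has a unique lift from $z$, of Euclidean length at most $2\ell$, provided that $|z|+2\ell<1$. Lifts with different initial points have different endpoints. Hence
\[
n_R(y)\le n_{R+2d(y,y')}(y')\qquad\text{whenever }R+2d(y,y')<1.
\]
Let $\mathsf V\doteq\vol(B_{2\epsilon}(x))$ and $y'\in B_{2\epsilon}(x)$. If $n_{8\epsilon}(y)>0$, then $d(y,y')\le18\epsilon$, so $n_{8\epsilon}(y)\le n_{44\epsilon}(y')$. If $y\in B_\epsilon(x)$, then $n_\epsilon(y')\le n_{7\epsilon}(y)$. Integrating in $y'$, we get
\begin{equation}\label{mult}
\mathsf V\,n_{8\epsilon}\le C\ \text{ on }M,\qquad\mathsf V\,n_{7\epsilon}\geq C^{-1}\ \text{ on }B_\epsilon(x).
\end{equation}

Fix $0\le\phi\in C_c^\infty(\B_{8\epsilon})$ equal to $1$ on $\B_{7\epsilon}$, and define the smooth function
\[
\varphi_x(y)\doteq\mathsf V\sum_{z\in F^{-1}(y)}\phi(z).
\]
The tensor $\nabla_{\hat g}^j\phi$ involves at most $j-1$ derivatives of $\hat g$, the highest ones linearly, and $W^{k-1,q}(\B_1)\subset C^{k-2}(\overline\B_1)$. So this tensor is uniformly bounded for $j\le k-1$, and uniformly bounded in $L^q$ for $j=k$. Together with \eqref{mult}, this proves the pointwise claims. Finally,
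\begin{align*}
\int_M|f|^p|\nabla^k\varphi_x|^p&\le C\,\mathsf V\int_{\B_{8\epsilon}}|f\circ F|^p\,|\nabla_{\hat g}^k\phi|^p\\
&\le C\,\mathsf V\,\|f\circ F\|^p_{W^{1,p}(\B_{8\epsilon})}\le C\|f\|^p_{W^{1,p}(B_1(x))}.
\end{align*}
The first and the last inequalities use \eqref{mult}. The second uses H\"older's inequality and the Euclidean embedding $W^{1,p}\subset L^{pq/(q-p)}$, which holds because $q>m$.
\end{proof}

\subsection{Proof of the density result}

\begin{proposition}\label{prop_H}
If (i) holds, there is a smooth exhaustion function $H$ on $M$ such that $|\nabla^jH|\le C$ for $1\le j\le k-1$, and $\|f\nabla^kH\|_{L^p}\le C\|f\|_{W^{1,p}}$ for all smooth $f$.
\end{proposition}

\begin{proof}
Choose a maximal family of disjoint balls $B_{\epsilon\rho_i/3}(x_i)$, where $\rho_i=\rho(x_i)$. Since $\rho$ is $\frac1{100}$-Lipschitz, the balls $B_{\epsilon\rho_i}(x_i)$ cover $M$. Since $\Ric\geq-C\rho^{-2}$, the Bishop--Gromov inequality shows that the family $\{B_{\rho_i}(x_i)\}$ is locally finite and has bounded multiplicity. Thus $\Phi\doteq\sum_i\varphi_{x_i}$ satisfies $C^{-1}\le\Phi\le C$.

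The function $H_0\doteq\int_0^r\varrho^{k-1}$ is proper by (i), and $|\nabla H_0|\le C\rho^{k-1}$ almost everywhere. Set
\[
H\doteq\Phi^{-1}\sum_iH_0(x_i)\,\varphi_{x_i}.
\]
Fix $y\in M$ and write $H-H_0(y)=\Phi^{-1}\sum_i(H_0(x_i)-H_0(y))\varphi_{x_i}$. The indices which contribute near $y$ satisfy $|H_0(x_i)-H_0(y)|\le C\rho(y)^k$, and $\rho_i$ is comparable to $\rho(y)$. Differentiating at $y$ and using Lemma \ref{lem_bump}, we find
\[
|H-H_0|\le C,\qquad|\nabla^jH|\le C\rho^{k-j}\ \ (1\le j\le k-1),\qquad|\nabla^kH|\le C\Big(1+\sum_i\rho_i^k|\nabla^k\varphi_{x_i}|\Big).
\]
The multiplier estimate now follows from Lemma \ref{lem_bump} and the bounded multiplicity.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th_sharp}, (i)$\Rightarrow$(ii))]
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi_n\doteq\chi(H/n)\in C_c^\infty(M)$. For smooth $f\in W^{k,p}(M)$ and $j\le k$, the Leibniz and chain rules give
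\[
|\nabla^j(\chi_nf)-\chi_n\nabla^jf|\le\frac Cn\big(|f|_{k-1}+|f|\,|\nabla^kH|\big).
\]
The right-hand side tends to $0$ in $L^p$ by Proposition \ref{prop_H}. Moreover $\chi_n\nabla^jf\to\nabla^jf$ in $L^p$ by dominated convergence. Hence $\chi_nf\to f$ in $W^{k,p}(M)$.
\end{proof}

\section{Sharpness of the growth rates}\label{sec_sharp}

In this section $\lambda$ is a growth function with $\int_0^\infty\lambda^{1-k}<\infty$.

\subsection{On the growth function}

\begin{lemma}\label{lem_Theta}
Let $k\ge2$. There is a smooth even function $\Theta:\R\to(0,\infty)$, increasing on $[2,\infty)$, such that $\int_\R\Theta^{-1}<\infty$ and
\[
\Theta(s)\le s\ln^2s,\qquad|\Theta^{(j)}(s)|\le C_js^{-j}\Theta(s)\qquad\text{for }s\geq2,\ j\ge1.
\]
Moreover, for each $c>0$ we have $\Theta(s)\lesssim\lambda(c|s|)^{k-1}$ on $\R$.
\end{lemma}

\begin{proof}
For $s\geq2$ set
\[
\frac1{\Theta(s)}\doteq\frac1{s\ln^2s}+\int_0^\infty\frac t{(s+t)^2}\,\lambda(t)^{1-k}\,dt,
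\]
and extend $\Theta$ to a smooth positive even function. The right-hand side is decreasing, and it is integrable by Fubini's theorem. Its $j$-th derivative is bounded by $C_js^{-j}/\Theta(s)$, which gives the estimates for $\Theta^{(j)}$. Restricting the integral to $[s/2,s]$ shows that $\Theta(s)\le16\lambda(s)^{k-1}$. The last claim follows, because the estimate for $\Theta'$ implies $\Theta(s)\lesssim\Theta(cs)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th_sharp}}
The implication (ii)$\Rightarrow$(i) follows from the next proposition. As in \cite{Veronelli}, it uses ends of finite volume.

\begin{proposition}\label{cusp}
Let $m\geq2$ and $k\geq2$. There is a complete metric $\tg$ on $M=\R\times\T^{m-1}$ such that $W_0^{k,p}\neq W^{k,p}$ for all $p\in[1,\infty)$. If $k\geq3$, it satisfies $|\Sect_\tg|\lesssim\lambda(r_\tg)^2$ and $|\tn^{k-3}\Riem_\tg|\lesssim\lambda(r_\tg)^{k-1}$.
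\end{proposition}

\begin{proof}
The metric $g\doteq ds^2+\Theta(s)^{-2}d\theta_1^2+d\theta_2^2+\dots+d\theta_{m-1}^2$ has finite volume, and all its $\nabla^j\Riem$ are bounded. Apply Theorem \ref{th_real} with $U=M$, $\varepsilon=1/2$, $w=\Theta(s)$ and $\D=\mathrm{span}\{\p_s,\p_{\theta_1}\}$. The curvature bounds follow from \eqref{curv} and Lemma \ref{lem_Theta}.

Let $f=1-v$ with $v\in C_c^\infty(M)$, and let $\bar f(s)$ be the average of $f(s,\cdot)$ over the torus. Then $\bar f(s)=1$ for large $s$. Since $w\,d\vol_g=ds\,d\theta$, \eqref{equiv} gives
\[
1\le\int_0^1|\bar f|\,ds+\int_0^\infty|\bar f'|\,ds\le C\big(\|f\|_{L^1}+\|w\nabla^\D f\|_{L^1}\big)\le C\|f\|_{W^{k,1}(M,\tg)}.
\]
As the volume is finite, $1\in W^{k,p}\setminus W_0^{k,p}$ for every $p$.
\end{proof}

\subsection{Proof of Theorem \ref{th_two}: case (1)}
Take a geodesic ray from $o$, and the Fermi coordinates defined by a parallel orthonormal frame along it. By bounded geometry, these are coordinates on a ball of uniform size around each point of the ray. In them, $g$ is uniformly equivalent to $\eu$ and has bounded derivatives. Since the ray is minimizing, the parametrization is injective on a tubular neighbourhood of uniform width. After rescaling the normal variables by a constant, we obtain a tube on which $|r-s|\le1$ and the function $G$ of Section \ref{sec_inst} can be taken constant.

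We use the notation of Subsection \ref{sub_tube}, with the weight $w\doteq c_0\Theta(s)\zeta_0$. By Lemma \ref{lem_Theta}, we can choose $c_0>0$ so that $C_0w\le\lambda(r)^{k-1}$. The weight is now prescribed, so $a$ and $\sigma$ must be chosen with more care. The first term of $S_v'$ requires $\tau$ to be of unit size, whereas the second requires $\tau$ to be small. We meet the two requirements at different values of $y_1$.

For $j\geq j_0$ set
\[
I_j\doteq[2^j,2^{j+1}],\qquad\sigma_j\doteq\Theta(2^j)^{-1/p},\qquad\tau_j\doteq j^{-4},\qquad\ell_j\doteq2^j\tau_j^p,
\]
where $j_0\ge2$ is so large that $\tau_j^{-2}\le\ell_j\le2^{j-2}$. Consecutive $\sigma_j$ are uniformly comparable. Let $J_j$ be the interval of length $\ell_j$ concentric with $I_j$.

Choose a smooth non-increasing $\sigma$ which is locally constant outside $\bigcup_jJ_j$ and passes from $\sigma_j$ to $\sigma_{j+1}$ across $J_j$, with $|\sigma^{(i)}|\le C_i\sigma_j\ell_j^{-i}$. Let $e_j:\R\to[0,1]$ equal $1$ on $J_j$, be supported in the concentric interval of length $2\ell_j$, and have derivatives bounded independently of $j$. Let $b:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
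\[
a(s,y_1)\doteq\sigma(s)\Big(1+b(y_1)\sum_{j\geq j_0}\tau_j^{-1}e_j(s)\Big).
\]
Then
\begin{itemize}
\item $\tau=1$ and $|X|\le C$ where $y_1\le0$;
\item $\tau\geq\tau_j/2$ and $|Y|\le C\tau_j^{-1}$ where $s\in I_j$;
\item $\tau\le\tau_j$ where $s\in J_j$ and $y_1\geq1$.
\end{itemize}
Moreover $u\in W^{k,p}(M,g)$, because
\[
\|u\|^p_{W^{k,p}}\le C+C\sum_j\sigma_j^p\big(2^j+\tau_j^{-p}\ell_j\big)\le C+C\sum_j\frac{2^j}{\Theta(2^j)}<\infty.
\]

Let $\beta^+$ be the translate of $\beta$ by $2$ in the variable $y_1$, so that it is supported in $\{1<y_1<2\}$. Then $\beta-\beta^+=\p_{y_1}\gamma$ for some $\gamma\in C_c^\infty((-2,2)^{m-2})$, and \eqref{Sprime} becomes
\[
S_v'=\frac1\sigma\langle Xv;\psi,\beta\rangle-\frac{\sigma'}{\sigma^2}\langle Yv;\kappa,\gamma\rangle+\frac{\sigma'}{\sigma^2}\langle v;\kappa,\beta^+\rangle.
\]

\textbf{1st and 2nd terms.} On $J_j$ we have $\frac{|\sigma'|}\sigma\tau_j^{-2}\le C\ell_j^{-1}\tau_j^{-2}\le C$. By \eqref{est1}, both terms are therefore bounded by $C\sigma^{-1}\|\nabla^\D v(s,\cdot)\|_{L^1(Q)}$. Since $\sigma^{-1}\le C\Theta^{1/p}$, their integral is at most
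\[
C\int_4^\infty\Theta^{1/p}\,\|\nabla^\D v(s,\cdot)\|_{L^1(Q)}\,ds\le C\Big(\int_4^\infty\frac{ds}\Theta\Big)^{1-\frac1p}\|w\nabla^\D v\|_{L^p(U)}.
\]

\textbf{3rd term.} This term is supported in $\bigcup_jJ_j$. By \eqref{est2} with $n=3$ and H\"older's inequality, its integral over $J_j$ is at most $C\|v\|_{W^{k,p}(U)}$ times
\[
\sigma_j^{-1}\ell_j^{-\frac1p}\tau_j^{3-\frac1p}=\Big(\frac{\Theta(2^j)}{2^j}\Big)^{\frac1p}\tau_j^{2-\frac1p}\le j^2\tau_j=j^{-2},
\]
which is summable.

Thus \eqref{crit} holds with $l=k$. By Lemma \ref{lem_crit}, density fails for the metric $\tg$ given by Theorem \ref{th_real}. The curvature bounds follow from \eqref{curv}, Lemma \ref{lem_Theta} and $r_\tg\geq r/2$. The unit balls of $\tg$ have volume bounded below, so for $k\geq4$ the injectivity radius of $\tg$ is positive by \cite{CGT}.\qed

\subsection{Proof of Theorem \ref{th_two}: case (2)}
Let $(\Sigma,g_0)$ be a connected infinite cyclic cover of a closed hyperbolic surface. Let $f:\Sigma\to\R$ be a smooth proper function which increases by $1$ under a generator of the deck group. Fix a connected, relatively compact, smooth domain $\Omega_0\supset\{0\le f\le1\}$, and let $\Omega_n$, $n\in\mathbb Z$, be its translates. These cover $\Sigma$ with bounded multiplicity, and consecutive ones overlap.

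\begin{lemma}\label{lem_hyp}
If $g'$ is close enough to $g_0$ in $C^{k-1}(\overline\Omega_0)$, then for all $v\in C^\infty(\overline\Omega_0)$
\[
\int_{\Omega_0}|dv|_{g_0}\,d\vol_{g_0}\le C\int_{\Omega_0}|\nabla_{g'}^kv|_{g'}\,d\vol_{g_0},
\]
with $C$ independent of $g'$.
\end{lemma}

\begin{proof}
We work first with $g_0$. The Ricci identity reads
\[
\nabla^3v(X,Y,Z)-\nabla^3v(Y,X,Z)=g_0(Y,Z)\,dv(X)-g_0(X,Z)\,dv(Y).
\]
Differentiating it $j-3$ times shows that $\nabla^jv\equiv0$ implies $\nabla^{j-2}v\equiv0$, for $j\geq3$. Starting from the odd integer in $\{k,k+1\}$, we see that the kernel of $\nabla^k$ on $\Omega_0$ consists of the constants. The usual argument based on Rellich's theorem then gives
\[
\sum_{j=1}^k\|\nabla^jv\|_{L^1(\Omega_0)}\le C\|\nabla^kv\|_{L^1(\Omega_0)}.
\]
By \eqref{change}, replacing $g_0$ with $g'$ on the right produces an error which is absorbed on the left.
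\end{proof}

Let $L\doteq\Theta^{1/(k-1)}$. Define $s:\Sigma\to\R$ by $\int_0^sL=f$, and regard $L=L(s)$ as a function on $\Sigma$. On $M\doteq\Sigma\times\T^{m-2}$ consider
\[
g\doteq L^{-2}g_0+L^{4-2k}d\theta_1^2+d\theta_2^2+\dots+d\theta_{m-2}^2,\qquad d\vol_g=L^{-k}\,d\vol_{g_0}\,d\theta.
\]
The function $s$ is proper and $|ds|_g=|df|_{g_0}\le C$. So $g$ is complete, and $L\lesssim\lambda(r)$ by Lemma \ref{lem_Theta}.

Let $s_n$ and $L_n$ be the values of $s$ and $L$ on $\{f=n\}$, and put $\epsilon_n\doteq(|s_n|L_n)^{-1}$. Since $\frac d{df}=L^{-1}\frac d{ds}$, Lemma \ref{lem_Theta} gives, for large $|n|$,
\begin{equation}\label{slow}
\|L/L_n-1\|_{C^j(\Omega_n,g_0)}\le C_j\epsilon_n\longrightarrow0.
\end{equation}
In particular $\vol(M)\le C\sum_nL_n^{-k}\le C\int_\R L^{1-k}\,ds<\infty$.

By \eqref{slow}, after a linear change of the variables $\theta$, the metric $L_n^2g$ on $\Omega_n\times\T^{m-2}$ is locally within $C_j\epsilon_n$ of $\mathbb H^2\times\R^{m-2}$ in $C^j$. The latter has parallel curvature. Hence, on this set,
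\[
|\Riem|\le CL_n^2,\qquad|\nabla^j\Riem|\le C_j\epsilon_nL_n^{2+j}=C_j\frac{L_n^{j+1}}{|s_n|}\quad(j\geq1).
\]
Since $L^{k-1}\le|s|\ln^2|s|$, the last quantity tends to $0$ when $j\le k-3$. This proves the curvature bounds.

The slices $\Sigma\times\{\theta\}$ are totally geodesic, so $\nabla^k$ commutes with restriction to them. Apply Lemma \ref{lem_hyp} on each slice with $g'=(L_n/L)^2g_0$. Rescaling the metric by $L_n^2$ multiplies $|\nabla^kv|$ by $L_n^{-k}$. Therefore, for $n\geq n_0$,
\[
\int_{\Omega_n\times\T^{m-2}}|d_\Sigma v|_{g_0}\,d\vol_{g_0}\,d\theta\le C\int_{\Omega_n\times\T^{m-2}}|\nabla^kv|\,d\vol_g.
\]
Let $\bar v_n$ be the average of $v$ on $\Omega_n\times\T^{m-2}$ with respect to $d\vol_{g_0}\,d\theta$. The Poincar\'e inequality on the overlapping domains $\Omega_n$ and $\Omega_{n+1}$ now yields
\[
\sum_{n\geq n_0}|\bar v_{n+1}-\bar v_n|\le C\|\nabla^kv\|_{L^1(M)}.
\]
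If $v=1$ outside a compact set, then $\bar v_n=1$ for large $n$, and hence $1\le C\|v\|_{W^{k,1}}$. As the volume is finite, $1\in W^{k,p}\setminus W_0^{k,p}$ for every $p$.\qed

\section{Some applications}\label{sec_app}

\begin{proof}[Proof (of Corollary \ref{cor_power})]
If $\alpha\le2/(k-1)$ and $\beta\le1$, apply Theorem \ref{th_sharp} with $\lambda^{k-1}=1+t$. If $\beta>1$, Theorem \ref{th_two}(1) with $\lambda^{k-1}=(1+t)^\beta$ gives a counterexample with bounded curvature. If $\alpha>2/(k-1)$, Theorem \ref{th_two}(2) with $\lambda^2=(1+t)^\alpha$ gives a counterexample with bounded $\nabla^{k-3}\Ric$.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor_classes})]
Apply Theorem \ref{th_inst} with $k=4$ to Euclidean space, to hyperbolic space and to a paraboloid of revolution. If the function $\varepsilon$ is small enough, $\tg$ lies in the required class and has bounded curvature. Its unit balls have volume bounded below, so its injectivity radius is positive by \cite{CGT}.
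\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor_esa})]
All norms here refer to $\tg$. For $v\in C_c^\infty(M)$, integration by parts gives $\|\tn^jv\|_{L^2}^2\le\sqrt m\,\|\tn^{j-1}v\|_{L^2}\|\tn^{j+1}v\|_{L^2}$. Hence the closure of the quadratic form $\|\tn^lv\|_{L^2}^2$ on $C_c^\infty(M)$ has domain $W_0^{l,2}$. The same form is closed on $\{v\in L^2:\tn^lv\in L^2\}$, which contains $W^{l,2}$ and is therefore strictly larger. The two closed forms define different self-adjoint extensions of $(\tn^l)^*\tn^l$.
\end{proof}

\appendix

\section{Harmonic charts}\label{appA}

We use the local form of M. T. Anderson's estimate, \cite{Anderson}; see also \cite[Theorem 1.2]{Hebey}. It states the following. Suppose that on a relatively compact ball $|\Ric|$ is bounded and the injectivity radius is bounded below. Then near the centre there are harmonic coordinates, defined on a Euclidean ball of controlled radius, in which $\frac14\eu\le g\le4\eu$ and $g$ is controlled in $C^{1,\alpha}$.

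\begin{proof}[Proof (of Lemma \ref{lem_chart})]
On the ball of radius $\varrho(r(x))/2$ about $x$ we have $\lambda(r)\le2/\varrho(r(x))$. Rescale $g$ so that this ball becomes $B_1(x)$. There $|\Ric|+|\nabla^{k-3}\Ric|\le C$, and either $\inj\geq C^{-1}$ or $|\Sect|\le C$, with $C$ independent of $x$.

We first bound the intermediate derivatives of $\Ric$. For any tensor $T$, Taylor's formula in a parallel frame along geodesics gives
\[
|\nabla T|(y)\le C\Big(R^{-1}\sup_{B_R(y)}|T|+R\sup_{B_R(y)}|\nabla^2T|\Big).
\]
Set $N_j\doteq\sup_{y\in B_1(x)}(1-d(x,y))^j|\nabla^j\Ric|(y)$, and take $R=\mu(1-d(x,y))$ with $\mu\le1/2$. We obtain $N_j\le C(\mu^{-1}N_{j-1}+\mu N_{j+1})$. By induction, $N_j\le\mu N_{j+1}+C_\mu N_0$ for every $\mu>0$. Hence $|\nabla^j\Ric|\le C$ on $B_{1/2}(x)$ for $0\le j\le k-3$.

In case (a) we apply Anderson's estimate directly. In case (b) we first pull $g$ back by $\exp_x$. By Rauch's theorem, on a ball of definite radius in $T_xM$ this gives a metric uniformly equivalent to the Euclidean one. By \cite{CGT}, its injectivity radius is bounded below near the origin, and Anderson's estimate applies to it.

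In harmonic coordinates one has $g^{cd}\p_c\p_dg_{ab}=-2\Ric_{ab}+\mathcal Q_{ab}(g,\p g)$, with $\mathcal Q$ smooth and quadratic in $\p g$. Interior $L^q$ estimates, \cite[Theorems 9.11 and 9.19]{GT}, give a $W^{2,q}$ bound on a smaller ball. Suppose that $g$ is bounded in $W^{j+1,q}\subset C^j$ for some $1\le j\le k-3$. Then the components of $\Ric$ are bounded in $C^j$, and $\mathcal Q$ is bounded in the algebra $W^{j,q}$. So $g$ is bounded in $W^{j+2,q}$ on a smaller ball.

We thus reach a $W^{k-1,q}$ bound on a coordinate ball $\B_{2c}$, with $c\le1/100$ independent of $x$. The map $F$ is the dilation $z\mapsto2cz$ followed by the inverse of the chart and, in case (b), by $\exp_x$.
\end{proof}

\section{The space $W^{2,1}$ in dimension three}\label{appB}

The following argument uses the smooth truncation technique of V. Maz'ya, \cite{Mazya}.

\begin{proposition}
If $g$ is a smooth metric on $\R^3$ with $C^{-1}\eu\le g\le C\eu$, then $W_0^{2,1}(\R^3,g)=W^{2,1}(\R^3,g)$.
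\end{proposition}

\begin{proof}
Let $u\in W^{2,1}$ be smooth and set $f\doteq|\nabla u|_g$. Then $|Du|\le Cf$, and $f$ lies in the Euclidean space $W^{1,1}(\R^3)$ by Kato's inequality. On almost every plane $P$ parallel to a coordinate plane, the Riesz potential estimate and the $L^1$ Hardy inequality give, for $z\in P$,
\[
|u(z)|\le C\int_P|u|+C\int_P\frac{f(z')}{|z-z'|}\,dz'\le C\int_P\big(|u|+|Df|\big).
\]
By Fubini's theorem, for each $\epsilon>0$ we can therefore exhaust $\R^3$ by boxes on whose boundaries $|u|<\epsilon$.

Let $T\in C_c^\infty(\R)$ satisfy $T(t)=t$ on $[-2,2]$, and set $T_\epsilon(t)\doteq\epsilon T(t/\epsilon)$. The functions $G_\epsilon(t)\doteq\int_0^t|T_\epsilon''|$ are uniformly bounded. For compactly supported Lipschitz $\phi$,
\[
\int\phi\,|T_\epsilon''(u)|\,|\nabla u|^2=-\int G_\epsilon(u)\big(\phi\Delta u+g(\nabla\phi,\nabla u)\big).
\]
Taking $1$-Lipschitz radial cut-offs, we deduce that
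\[
\int_{\{r>R+1\}}|T_\epsilon''(u)|\,|\nabla u|^2\le C\int_{\{r>R\}}|u|_2,
\]
with $C$ independent of $\epsilon$ and $R$.

Let $\chi\in C_c^\infty(\R^3,[0,1])$ equal $1$ on $\{r\le R+1\}$, and put $u_\epsilon\doteq u-(1-\chi)T_\epsilon(u)\in W^{2,1}$. This function vanishes near the boundaries of all the large boxes above. Its products with their characteristic functions lie in $C_c^\infty$, so $u_\epsilon\in W_0^{2,1}$.

Both $\nabla u$ and $\nabla^2u$ vanish almost everywhere on $\{u=0\}$. By dominated convergence, $T_\epsilon(u)$, $T_\epsilon'(u)\nabla u$ and $T_\epsilon'(u)\nabla^2u$ tend to $0$ in $L^1$ as $\epsilon\to0$. Hence
\[
\limsup_{\epsilon\to0}\|u-u_\epsilon\|_{W^{2,1}}\le C\int_{\{r>R\}}|u|_2,
\]
and the right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

\end{document}
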